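\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}[1]{\lVert #1\rVert_{\Delta}}
\newcommand{\op}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\abest}{\alpha_{\mathrm{best}}}

\title{Correlation Clustering and Residual Sampling:\\
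Matching Classical Algorithms Without Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Khanna and Putterman proved that a linear sketch of $\Ot(n)$ bits suffices to solve correlation clustering on an $n$-vertex graph, in polynomial time, within a factor $\alpha+o(1)$, where $\alpha$ is the best ratio of any polynomial-time classical algorithm. Their proof extracts a spectral sparsifier and all low-strength edges from the sketch, and then turns these back into a simple graph.

\medskip
We give a simpler proof of this theorem that uses no sparsifier. Our sketch samples vertex pairs uniformly at $O(\log n)$ rates and stores a sparse-recovery sketch of each sample. By subtracting its current clustering from the sketch, the decoder obtains a uniform sample of the pairs on which that clustering is wrong. From this sample it either halves its bound on the cost of the clustering, or builds a simple graph on which every clustering has nearly its true cost. Besides the classical algorithm, the proof needs only the matrix Bernstein inequality and a solver for semidefinite programs.

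\medskip
The applications of the theorem to dynamic streams, MPC and distributed communication follow from our sketch as well.
\end{abstract}

\section{Introduction}

In correlation clustering we are given a simple graph $G$ and must partition its vertices. We pay one unit for each edge that joins two parts and one unit for each non-adjacent pair within a part. This paper gives a short proof that a near-linear number of linear measurements of $G$ is as good as $G$ itself for approximating this problem in polynomial time. We first describe the theorem and its known proof, and then the statement that we prove on the way to it.

\subsection{Sketching for Correlation Clustering}

A linear sketch~\cite{AGM12} stores the product of a random matrix with the edge indicator vector of a graph. Sketches can be updated and added together, so a single sketch yields algorithms in many models. It has been known for some time that $\Ot(n)$ bits of sketch determine a near-optimal clustering if exponential time is allowed~\cite{ACGMW15,BCMT23}. Polynomial time is more delicate. A compressed graph is normally weighted, whereas the constant-factor algorithms for this problem need an unweighted input.

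Assadi, Khanna and Putterman~\cite{AKP25} overcame this difficulty. Write $\abest$ for the best approximation ratio attainable in polynomial time with full access to the graph. Their main theorem is as follows.

\begin{result}[{\cite[Result 1 and Theorem 1]{AKP25}}]\label{res:main}
A randomized linear sketch of $\Ot(n)$ bits suffices to compute an $(\abest+o(1))$-approximate correlation clustering of any simple $n$-vertex graph, in polynomial time and with high probability.
\end{result}

Their proof combines the spectral sparsification sketch of~\cite{KLMMS14} with a second sketch that lists every edge of low strength. It removes those edges, fits a fractional graph to a sparsifier of the rest by the ellipsoid method, and rounds at random. The rounding is analyzed with Karger's bound on the number of small cuts~\cite{Kar93}. It is repeated until the number of edges is exactly right, which happens by a theorem on the mode of a sum of Bernoulli variables. Much of this effort goes into preserving every cut of $G$, which suggests a question:

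\begin{quote}
\emph{Can Result~\ref{res:main} be proved without preserving the cuts of the graph?}
\end{quote}

\subsection{Preserving Costs Directly}

It can. We recover a simple graph that is required to agree with $G$ only on the costs of clusterings, and for this purpose uniform sampling is enough.

\begin{result}\label{res:costs}
For every $\eps\in(0,1)$, a linear sketch of $O(n\log^3 n/\eps^2)$ bits suffices to compute, in polynomial time and with high probability, a simple graph on which every clustering costs between $1-\eps$ and $1+\eps$ times its cost on the input graph.
\end{result}

Result~\ref{res:main} follows by running the classical algorithm on this graph. Up to logarithmic factors in the size, Result~\ref{res:costs} is also a consequence of~\cite{AKP25}; our contribution is the proof. That paper contains further results that we neither use nor reprove, namely its theorems on de-sparsifying cut and spectral sparsifiers and its algorithm for processing insertion-only streams deterministically.

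\subsection{Consequences for Sublinear Algorithms}

Our sketch also gives the three applications that~\cite{AKP25} derive from Result~\ref{res:main}.

\begin{corollary}\label{cor:models}
In each of the following settings, a randomized polynomial-time algorithm finds an $(\abest+o(1))$-approximate correlation clustering with high probability:
\begin{enumerate}
\item[(a)] $k$ machines that share the edges, with $\Ot(nk)$ bits of communication in total;
\item[(b)] the MPC model, with $O(1)$ rounds and $\Ot(n)$ bits of communication per machine;
\item[(c)] one pass over a stream of edge insertions and deletions, with $\Ot(n)$ bits of memory.
\end{enumerate}
\end{corollary}

\begin{remark}
\emph{As in~\cite{AKP25}, these bounds concern communication and the memory held during the stream. The final decoding may use polynomial space.}
\end{remark}

\subsection{Our Techniques}

A uniform sample of $\Ot(n)$ edges determines the cost of each clustering up to an additive error of $\eps$ times the number of edges. This error can be far larger than the optimum. We keep the sampling uniform and change what is sampled. For a clustering $P$, let $K_P$ be the graph in which each cluster is a clique. The \emph{residual} $G-K_P$ has one nonzero entry for each unit of the cost of $P$, and linearity lets us subtract $K_P$ after the sketch has been computed. So if we know a clustering of cost at most $B$, we can sample its residual and estimate $G$ with additive error $\eps B$. A semidefinite program followed by independent rounding turns the estimate into a simple graph $X$ with error of the same order. One concentration lemma handles both the sampling and the rounding.

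We start with the trivial bound on $B$ and run a constant-factor algorithm on $X$. If it finds a clustering much cheaper than $B$, we halve $B$ and repeat with that clustering. If it does not, then every clustering costs $\Omega(B)$, so the additive error is already a relative error and we are done. Should $B$ fall to $\Ot(n)$, the sample is the whole residual and we learn $G$ exactly.

\subsection{Related Work}

The closest work is~\cite{AKP25}, and the plan of fitting a fractional graph by convex programming and then rounding it is taken from there. Earlier, Gupta, Roth and Ullman~\cite{GRU12} fitted a fractional graph to a noisy one in cut norm, for private data release. Ahn, Cormode, Guha, McGregor and Wirth~\cite{ACGMW15} subtract $K_P$ from a sketch to evaluate the cost of $P$. Cao et al.~\cite{CCL26} use a clustering together with its violated pairs as a warm start for dynamic algorithms. Sparse recovery at geometric sampling rates is the standard design of $\ell_0$-samplers (see~\cite{JST11}), and decoding a sequence of sketches, each with the help of the previous answer, is also how~\cite{KLMMS14} proceed.

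Our norm is a dual form of the usual semidefinite relaxation for quadratic forms on the cube (cf.~\cite{AN06}). The weights in Lemma~\ref{lem:noise}, degree plus average degree, are those of the additive sparsifiers of Bansal, Svensson and Trevisan~\cite{BST19}. Shihab, Akter and Sharma~\cite{SAS26} study weighted samples that preserve clustering costs up to an additive error. What we add is the halving loop on the residual, which makes an additive guarantee sufficient.

On the classical side, the Pivot algorithm has expected ratio $3$~\cite{ACN08}, and rounding the cluster LP gives $1.485+\eps$~\cite{CCL24}. Recent preprints report $1.3865+\eps$~\cite{GS26} and a ratio just below $4/3$~\cite{AK26}. Result~\ref{res:main} transfers every such bound to sketches.

\section{Preliminaries}

\paragraph{Notation.}
The vertex set is $V=[n]$, with $n$ larger than a fixed constant, and $N=\binom n2$. We index vectors in $\R^N$ by unordered pairs $e=uv$, and we also view such a vector as a symmetric $n\times n$ matrix with zero diagonal. A \emph{simple graph} is a vector in $\{0,1\}^N$, and a \emph{fractional graph} is a vector in $[0,1]^N$. We write $\preceq$ for the positive semidefinite order and $\op{\cdot}$ for the operator norm. ``With high probability'' means with probability at least $1-n^{-c}$, where the constant $c$ can be made as large as desired by adjusting the other constants.

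\paragraph{Correlation clustering.}
A \emph{clustering} $P$ is a partition of $V$. The simple graph $K_P$ consists of the pairs that lie in a common part. For a fractional graph $Y$, let
\[
\CC_Y(P)=\sum_e \bigl|Y_e-(K_P)_e\bigr|
\qquad\text{and}\qquad
\OPT(Y)=\min_P \CC_Y(P).
\]
For a simple graph this is the usual objective.

\subsection{Linear Sketches}

A \emph{linear sketch} of a simple graph $G$ is a vector $\Pi G$, where $\Pi$ is a random integer matrix with $N$ columns and entries of size $\poly(n)$, drawn independently of $G$. The decoder sees only $\Pi$ and $\Pi G$. The size of the sketch is the number of bits in $\Pi G$. The only sketching primitive that we need is syndrome decoding of Reed--Solomon codes, whose short proof is recalled in Appendix~\ref{app:sparse}.

\begin{proposition}[Sparse recovery]\label{prop:sparse}
For every $m\ge1$ there is an explicit $2m\times N$ matrix $R$, with entries in $\{0,\dots,2N\}$, such that every $x\in\{-1,0,1\}^N$ with at most $m$ nonzero entries can be computed from $Rx$ in time $\poly(N,m)$.
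\end{proposition}

\subsection{Concentration and Semidefinite Programming}

We use two standard results. The first is the matrix Bernstein inequality, applied to both ends of the spectrum and with its two parameters bounded by the same number.

\begin{proposition}[{\cite[Theorem 1.4]{Tro12}}]\label{prop:bernstein}
Let $Z=\sum_i Z_i$ be a sum of independent symmetric $d\times d$ random matrices of mean zero. Suppose that $\op{Z_i}\le\rho$ always holds and that $\op{\sum_i\E Z_i^2}\le\rho$. Then for $0<t\le1$,
\[
\Pr\bigl[\op{Z}\ge t\bigr]\le 2d\exp\bigl(-t^2/(3\rho)\bigr).
\]
\end{proposition}

\begin{proposition}[\cite{GLS81}; see {\cite[Theorem 1.1]{dKV16}}]\label{prop:sdp}
Suppose we are given a rational semidefinite program, a rational ball of positive radius inside its feasible region, and a rational ball containing that region. In polynomial time one can find a rational feasible point whose objective value is within $1$ of the optimum.
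\end{proposition}

\section{Sampling the Residual: Proof of Result~\ref{res:main}}

The formal version of Result~\ref{res:main} is the following.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a constant such that correlation clustering on simple graphs has a polynomial-time $\alpha$-approximation algorithm;\footnote{The algorithm may be randomized. If its guarantee holds only in expectation, then by Markov's inequality the best of $O(\log^2 n)$ runs has ratio $\alpha+o(1)$ with high probability, which is all that we need.} in particular, one may take $\alpha=\abest$. There is a linear sketch of $\Ot(n)$ bits from which, for every simple graph $G$, an $(\alpha+o(1))$-approximate clustering of $G$ can be computed in polynomial time with high probability.
\end{theorem}

We derive it from the formal version of Result~\ref{res:costs}.

\begin{theorem}\label{thm:costs}
For every $\eps\in(0,1)$ there is a linear sketch of $O(n\log^3n/\eps^2)$ bits from which, for every simple graph $G$, one can compute in time $\poly(n,1/\eps)$ a simple graph $X$ such that, with high probability,
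\[
|\CC_X(Q)-\CC_G(Q)|\le\eps\cdot\CC_G(Q)\qquad\text{for all clusterings }Q.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:costs} with $\eps=1/\log n$, and let $P$ be the output of the $\alpha$-approximation algorithm on $X$. Then
\[
(1-\eps)\,\CC_G(P)\le\CC_X(P)\le\alpha\,\OPT(X)\le\alpha(1+\eps)\,\OPT(G).\qedhere
\]
\end{proof}

The rest of this section proves Theorem~\ref{thm:costs}. For a large constant $C$, fix
\[
\delta=\eps/200,\qquad s=\lceil Cn\log n/\delta^2\rceil,\qquad J=\lceil\log_2n\rceil .
\]

\subsection{A Norm That Controls Every Clustering}

\begin{definition}
For $M\in\R^N$, let $\dn{M}=\min\{\tr W:\ W\text{ is diagonal and }-W\preceq M\preceq W\}$.
\end{definition}

Clearly $\dn{cM}=|c|\,\dn{M}$, and adding the diagonal matrices gives the triangle inequality. We show that this norm bounds the error in all costs at once, and that independent noise is small in it.

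\begin{lemma}\label{lem:cost}
For fractional graphs $X,Y$ and any clustering $Q$, we have $|\CC_X(Q)-\CC_Y(Q)|\le2\dn{X-Y}$.
\end{lemma}

\begin{proof}
Let $M=X-Y$, and let $W$ attain $\dn{M}$. Then $|\one_U^\top M\one_U|\le\sum_{v\in U}W_{vv}$ for every $U\subseteq V$. Moreover,
\[
\CC_X(Q)-\CC_Y(Q)=\sum_{e\notin K_Q}M_e-\sum_{e\in K_Q}M_e
=\tfrac12\,\one_V^\top M\one_V-\sum_{U\in Q}\one_U^\top M\one_U .
\]
Since the clusters partition $V$, the right side has absolute value at most $\frac12\tr W+\tr W$.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $B>0$, and let $M\in\R^N$ have independent coordinates of mean zero with $|M_e|\le B/s$ and $\sum_e\E M_e^2\le B^2/s$. Then $\dn{M}\le\delta B$ with high probability.
\end{lemma}

\begin{proof}
By scaling, assume that $B=1$. Let $W=\diag(w)$, where
\[
w_v=\frac1n+s\sum_{u\ne v}\E M_{uv}^2,\qquad\text{so that}\qquad \tr W\le3 .
\]
Write $Z=W^{-1/2}MW^{-1/2}$ as $\sum_eZ_e$, where for $e=uv$ the matrix $Z_e$ has $M_{uv}/\sqrt{w_uw_v}$ in positions $(u,v)$ and $(v,u)$ and zeros elsewhere. Every weight is at least $1/n$, so $\op{Z_e}\le n/s$. The matrix $\sum_e\E Z_e^2$ is diagonal, and its entry at $v$ is
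\[
\sum_{u\ne v}\frac{\E M_{uv}^2}{w_uw_v}\le\frac{n}{w_v}\sum_{u\ne v}\E M_{uv}^2\le\frac ns .
\]
By Proposition~\ref{prop:bernstein}, $\op{Z}\le\delta/3$ except with probability $2n\exp(-\delta^2s/(27n))$, which is polynomially small by the choice of $s$. This bound on $Z$ says that $-\frac\delta3W\preceq M\preceq\frac\delta3W$, and so $\dn{M}\le\delta$.
\end{proof}

\subsection{The Sketch Used in Theorem~\ref{thm:costs}}

For each \emph{level} $j=0,\dots,J$, draw a set $S_j$ that contains each pair with probability $2^{-j}$, independently over all pairs and levels. For $x\in\R^N$, let $x|_{S_j}$ be $x$ with the coordinates outside $S_j$ set to zero. Let $R$ be the matrix of Proposition~\ref{prop:sparse} for $m=2s$. The entire sketch is
\[
R\,(G|_{S_0}),\ \ R\,(G|_{S_1}),\ \ \dots,\ \ R\,(G|_{S_J}).
\]
It is linear in $G$. It consists of $4s(J+1)$ integers of $O(\log n)$ bits each, so its size is $O(n\log^3n/\eps^2)$. Level $j$ becomes useful once we know a clustering of cost at most $2^js$.

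\begin{lemma}\label{lem:estimate}
Let $B=2^js$, and let $P$ be a clustering, chosen independently of $S_j$, with $\CC_G(P)\le B$. From $P$ and level $j$ of the sketch one can compute, in polynomial time and with high probability, an integer vector $H\in[-2n,2n]^N$ with $\dn{H-G}\le\delta B$. If $j=0$, then $H=G$.
\end{lemma}

\begin{proof}
The residual $D=G-K_P\in\{-1,0,1\}^N$ has at most $B$ nonzero entries. Hence $D|_{S_j}$ has at most $s$ nonzero entries in expectation, and at most $2s$ with high probability, by the Chernoff bound. We compute $R(D|_{S_j})=R(G|_{S_j})-R(K_P|_{S_j})$, recover $D|_{S_j}$ by Proposition~\ref{prop:sparse}, and set
\[
H=K_P+2^j\,D|_{S_j}.
\]
The entries of $H$ lie in $\{0,1,2^j,1-2^j\}$, and $2^j\le2n$. For $j=0$ we get $H=K_P+D=G$.

The coordinates of $H-G$ are $D_e\,(2^j\one[e\in S_j]-1)$. They are independent, have mean zero, and are bounded in absolute value by $2^j=B/s$. Their variances sum to at most $2^j\sum_eD_e^2\le B^2/s$. So Lemma~\ref{lem:noise} applies.
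\end{proof}

\subsection{From the Estimate to a Simple Graph}

The vector $H$ can have large and negative entries. We replace it by a nearest fractional graph, which we then round.

\begin{lemma}\label{lem:simple}
Let $B\ge2s$, and suppose that $\OPT(G)\le B$. Given an integer vector $H\in[-2n,2n]^N$ with $\dn{H-G}\le\delta B$, one can compute in polynomial time a simple graph $X$ such that $\dn{X-G}\le4\delta B$ with high probability.
\end{lemma}

\begin{proof}
Solve the following semidefinite program to within additive error $1\le\delta B$:\footnote{Proposition~\ref{prop:sdp} applies. Each row of $Y-H$ has absolute sum at most $(2n+1)(n-1)<2n^2$. By diagonal dominance, the feasible region therefore contains the cube $[0,1]^N\times[2n^2,2n^2+1]^n$. In particular the optimum is at most $2n^3$. Every feasible $w$ is nonnegative, so adding the constraints $w_v\le3n^3$ makes the region bounded and keeps both the cube and the optimum.}
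\[
\text{minimize }\sum_vw_v\quad\text{subject to}\quad Y\in[0,1]^N,\quad -\diag(w)\preceq Y-H\preceq\diag(w).
\]
Its optimum is the minimum of $\dn{Y-H}$ over fractional graphs $Y$. Since $G$ is one of these, the solution found has $\dn{Y-H}\le2\delta B$, and thus $\dn{Y-G}\le3\delta B$.

Now put each pair $e$ into $X$ independently with probability $Y_e$. The coordinates of $X-Y$ have mean zero and are bounded in absolute value by $1\le B/s$. To bound their variances, let $P$ be an optimal clustering of $G$. As $Y_e(1-Y_e)\le\min\{Y_e,1-Y_e\}$, Lemma~\ref{lem:cost} gives
\[
\sum_eY_e(1-Y_e)\le\CC_Y(P)\le\CC_G(P)+6\delta B\le2B\le B^2/s .
\]
By Lemma~\ref{lem:noise}, $\dn{X-Y}\le\delta B$ with high probability, and the triangle inequality finishes the proof.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:costs}}

Let $\mathcal A$ be a polynomial-time algorithm that returns a $4$-approximate clustering of a simple graph with high probability. The best of $O(\log n)$ runs of Pivot~\cite{ACN08} will do, and so will the algorithm that we are trying to match if its ratio is below $4$.

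\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{The decoder.} Start with an arbitrary clustering $P$. For $j=J,J-1,\dots,0$, with $B=2^js$:
\begin{enumerate}
\item Compute $H$ from $P$ and level $j$ by Lemma~\ref{lem:estimate}. If $j=0$, return $H$.
\item Compute a simple graph $X$ from $H$ by Lemma~\ref{lem:simple}.
\item Set $P\gets\mathcal A(X)$. If $\CC_X(P)>B/3$, return $X$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:costs}]
We maintain the invariant that $\CC_G(P)\le2^js$ at the start of iteration $j$. It holds for $j=J$ because $2^Js\ge n^2$. At the start of iteration $j$, the clustering $P$ depends only on the higher levels and on the decoder's coins, so it is independent of $S_j$. Given the invariant, each step of the iteration therefore succeeds with high probability. We take a union bound over the $O(\log n)$ iterations and assume that every step succeeds.

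Consider an iteration $j\ge1$. Lemmas~\ref{lem:cost} and~\ref{lem:simple} give
\begin{equation}\label{eq:additive}
|\CC_X(Q)-\CC_G(Q)|\le8\delta B=\eps B/25\qquad\text{for all clusterings }Q.
\end{equation}
If the decoder continues, then the new clustering has $\CC_G(P)\le B/3+B/25\le B/2$, which is the invariant for $j-1$. If it returns $X$, then $\OPT(X)\ge\CC_X(P)/4>B/12$. By~\eqref{eq:additive}, every clustering $Q$ then has
\[
\CC_G(Q)>B/12-B/25>B/25,
\]
so the error in~\eqref{eq:additive} is at most $\eps\cdot\CC_G(Q)$, as required.

Finally, if the decoder reaches $j=0$, it returns $G$ itself. All steps take polynomial time.
\end{proof}

\section{Sublinear Algorithms}

Theorem~\ref{thm:main} is now proved. For Corollary~\ref{cor:models} we also need a short description of the sketching matrix. This comes from limited independence, by a routine moment argument given in Appendix~\ref{app:seed}.

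\begin{lemma}\label{lem:seed}
Theorem~\ref{thm:main} holds with a sketching matrix whose entries are computable in polynomial time from a random seed of $O(\log^3n)$ bits.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
In each model it suffices to bring the seed and the sketch of $G$ to one place, and then apply Theorem~\ref{thm:main}.

\emph{(a) Distributed communication.} The coordinator sends the seed to the $k$ machines. Each returns the sketch of its own edges, and the coordinator adds up the replies.

\emph{(b) MPC.} The edges are spread over $\poly(n)$ machines. The seed is broadcast down a tree of degree $n$ and constant depth, and each machine sketches its edges. Any $g\le n$ machines can add their sketches in two rounds with $\Ot(n)$ communication each. To do so, they cut their sketches into $g$ blocks of nearly equal length; the $i$-th machine receives and adds all the $i$-th blocks, and forwards the sum to a leader. Doing this at each level of the tree leaves the sketch of $G$ at the root.

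\emph{(c) Dynamic streams.} Store the seed and the current sketch. When an edge is inserted or deleted, add or subtract the corresponding column of the sketching matrix.
\end{proof}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Proposition~\ref{prop:sparse}}\label{app:sparse}

This is the classical method of Prony. Take a prime $q$ with $N<q\le2N$, number the pairs $1,\dots,N$, and let $R_{t,i}=i^t\bmod q$ for $0\le t<2m$. We decode over $\mathbb F_q$, where $-1,0,1$ are distinct and we know $y_t=\sum_ix_ii^t$ for all $t<2m$. Recall that any $m$ or fewer columns of the Vandermonde matrix $(i^t)_{t<m}$ are linearly independent.

Find a nonzero polynomial $f(z)=\sum_{a=0}^mf_az^a$ with $\sum_af_ay_{t+a}=0$ for all $t<m$. One exists because these are $m$ homogeneous equations in $m+1$ unknowns. The equations say that $\sum_ix_if(i)\,i^t=0$ for all $t<m$. Since $x$ has at most $m$ nonzero entries, linear independence gives $x_if(i)=0$ for every $i$. So $x$ is supported on the roots of $f$, of which there are at most $m$. By linear independence again, $x$ is the only vector supported on these roots with $\sum_ix_ii^t=y_t$ for all $t<m$, and Gaussian elimination finds it. \qed

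\subsection{Proof of Lemma~\ref{lem:seed}}\label{app:seed}

Keep $\eps=1/\log n$, and enlarge $s$ to $\lceil C'n\log^2n/\delta^2\rceil$. Let $r=\Theta(\log n)$ be even. Identify the pairs with distinct elements of the field of size $2^{2J}$. For each level $j$, draw an independent random polynomial of degree less than $r$ over this field, and put $e$ in $S_j$ if the first $j$ bits of its value at $e$ are zero. The events $e\in S_j$ have probability $2^{-j}$ and are $r$-wise independent, and the seed has $O(\log^3n)$ bits.

Independence within $S_j$ was used only for two events in Lemma~\ref{lem:estimate}: that $D|_{S_j}$ has at most $2s$ nonzero entries, and that $\dn{H-G}\le\delta B$. Each follows from a bound $\op{Z}\le t:=\delta/3$ on a sum $Z=\sum_eZ_e$ of dimension at most $n$, where $Z_e$ depends only on whether $e\in S_j$. For the first event, take the scalars $Z_e=|D_e|(\one[e\in S_j]-2^{-j})/s$. For the second, take the matrices from the proof of Lemma~\ref{lem:noise}. In both cases $\op{Z}\le n^2$ always holds, and under full independence Proposition~\ref{prop:bernstein} applies with $\rho=n/s$.

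Each term in the expansion of $\tr Z^r$ involves at most $r$ pairs, so $\E\tr Z^r$ has the same value as under full independence. Splitting that expectation according to whether $\op{Z}\le t/2$ gives
\[
\E\tr Z^r\le n\Bigl((t/2)^r+n^{2r}\cdot2n\,e^{-t^2s/(12n)}\Bigr)\le2n\,(t/2)^r .
\]
The last step holds for large $C'$, because $n^{2r}(2/t)^r=e^{O(\log^2n)}$. Since $r$ is even, $\op{Z}^r\le\tr Z^r$. Markov's inequality now gives $\Pr[\op{Z}>t]\le2n\cdot2^{-r}$, which is polynomially small. \qed

\end{document}
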